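\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\newcommand{\C}{{\mathrm C}}
\newcommand{\Z}{{\mathrm Z}}
\newcommand{\F}{{\mathrm F}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\rel}[1]{\mathrel{#1}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[First-order approximation of the Fitting series]{First-order approximation of the Fitting series in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier and Wilson showed that no first-order formula defines the Fitting subgroup in all finite groups. We prove that a single formula defines a subgroup lying between the first and second terms of the upper Fitting series, and that this is best possible.

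More generally, for every $k\geq1$ the $k$th term is not definable, but can be approximated to within two terms. Among the groups whose orders involve only primes from a given set, it is definable exactly when the set is finite.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about how much of the Fitting series of a finite group is visible in the first-order language of groups. For a parameter-free formula $\chi(x)$, we write $\chi(G)$ for the set of elements of $G$ that satisfy it. A sentence \emph{recognises} a class of finite groups if its finite models are exactly the members of the class.

Let $\F(G)$ be the Fitting subgroup of a finite group $G$. The upper Fitting series is given by $\F_0(G)=1$ and $\F_{k+1}(G)/\F_k(G)=\F(G/\F_k(G))$. We say that $G$ has \emph{Fitting length at most $k$} if $\F_k(G)=G$; for $k=2$ these are the metanilpotent groups.

Wilson proved that a sentence recognises the finite soluble groups \cite{Wsol} and that one formula defines the soluble radical of every finite group \cite{Wrad}. Borhani and Martin \cite{BM} have recently extended both results to linear groups. The Fitting subgroup is defined by a formula depending on its nilpotency class \cite{OH}, and Macpherson \cite[Question 3.0.11]{Macp} asked whether one formula serves for all finite groups. Cornulier and Wilson \cite[Theorem A]{CW} showed that none does. They proved that no sentence recognises nilpotence, and that for a set $\varpi$ of primes there is such a sentence for finite $\varpi$-groups just when $\varpi$ is finite.

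Their examples are metanilpotent. This leaves open the extent of the failure: conceivably, each sentence true in all finite nilpotent groups could have soluble models of arbitrarily large Fitting length. Our main result shows that the error is one term of the Fitting series, and that errors do not accumulate along the series.

\begin{thmintro}\label{thmA}
For each $k\geq1$ there is a first-order formula $\chi_k(x)$ such that, for every finite group $G$, the set $\chi_k(G)$ is a characteristic subgroup and
\begin{enumerate}[label={\rm(\alph*)}]
\item $\F(G)\leq\chi_1(G)\leq\F_2(G)$;
\item $\F_k(G)\leq\chi_k(G)\leq\F_{k+2}(G)$.
\end{enumerate}
\end{thmintro}

Thus the sentence $(\forall x)\chi_1(x)$ holds in all finite nilpotent groups, and each of its finite models is metanilpotent. Iterating (a) would give only the upper bound $\F_{2k}(G)$ in (b).

The formula $\chi_k$ defines an intersection of centralisers of chief factors. The difficulty is that the Sylow subgroups of a definable abelian section need not be definable; this is the phenomenon found in \cite{CW}. We show that it can obstruct the argument at most twice. Two suitable layers of a group allow us to quantify over certain small sets of subgroups. With these we define enough powers of an element to isolate the $p$-torsion in higher layers, by a formula independent of $p$. The classification of the finite simple groups is not used.

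In the other direction, the construction of Cornulier and Wilson extends to every level of the series.

\begin{thmintro}\label{thmB}
Let $H$ be a finite soluble group of Fitting length $k\geq1$. Each sentence that holds in all finite groups of Fitting length at most $k$ holds in some finite group $G$ with $G/\F(G)\cong H$.
\end{thmintro}

So Theorem \ref{thmA}(a) is best possible in a strong sense. A finite group $H$ is nilpotent \emph{if and only if} each sentence true in all finite nilpotent groups has a finite model $G$ with $G/\F(G)\cong H$. For $k\geq2$, Theorem \ref{thmB} shows that $\F_{k+2}$ cannot be replaced by $\F_k$ in Theorem \ref{thmA}(b). We have not been able to decide whether it can be replaced by $\F_{k+1}$.

For exact definability there is a complete answer. The equivalence of (i) and (iii) for $k=1$ is due to Cornulier and Wilson; the implication from (i) to (ii) appears to be new even for $k=1$.

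\begin{thmintro}\label{thmC}
Let $k\geq1$ and let $\varpi$ be a set of primes. The following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\varpi$ is finite;
\item one formula defines $\F_k(G)$ in every finite $\varpi$-group $G$;
\item there is a sentence that holds in a finite $\varpi$-group precisely when its Fitting length is at most $k$.
\end{enumerate}
\end{thmintro}

The argument for Theorem \ref{thmB} also excludes many other classes, for example the supersoluble groups and the nilpotent-by-abelian groups.

\begin{thmintro}\label{thmD}
A saturated formation that contains a non-trivial group and is recognised by a sentence contains soluble groups of every Fitting length.
\end{thmintro}

A group is \emph{pseudo-$\mathcal C$} if it satisfies the sentences common to all groups in the class $\mathcal C$. It is asked in \cite{CW} whether a group that is pseudofinite and pseudonilpotent must be pseudo-(finite nilpotent). Since $(\forall x)\chi_1(x)$ holds in infinite nilpotent groups too, we obtain a partial answer.

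\begin{corintro}\label{corE}
A group that is both pseudofinite and pseudonilpotent is pseudo-$($finite metanilpotent\/$)$.
\end{corintro}

Several ingredients have earlier sources. Factoring out centralisers of conjugacy classes repeatedly is also the method of \cite{BM}, and Lemma \ref{insol} is close to \cite[Proposition 3.5]{BM}. Lemma \ref{choice} is a reduction in the style of Hall and Higman \cite{HH}. Reaching large powers along a short coded sequence, as in Lemma \ref{orbit}, is a familiar device in bounded arithmetic \cite[Chapter V]{HP}. The ultraproduct isomorphism in \S\ref{s_neg} is taken from \cite{CW}.

\section{Preliminaries}\label{s_pre}

A \emph{section} of $G$ will mean a quotient $A/B$ with $A$ and $B$ both normal in $G$. It lies \emph{above} $C$ if $C\leq B$. Chief factors are considered up to $G$-isomorphism. For an abelian group $V$ we write $V[p]$ for the subgroup of elements of order dividing $p$.

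We use some standard facts about finite groups without comment. A normal subgroup is nilpotent if and only if it centralises all chief factors. An irreducible linear group in characteristic $p$ has no non-trivial normal $p$-subgroup. A group of automorphisms of a $p$-group that acts trivially on the factors of a normal series is a $p$-group.

The \emph{complexity} of a subset of $G^n$ is the least length of a formula defining it with parameters. That of a section $A/B$ is the larger of the complexities of $A$ and $B$. Up to renaming variables there are only finitely many formulae of length at most $c$, so quantification over subsets of complexity at most $c$ is first-order.

\smallskip
\noindent\textbf{Convention.} In what follows, \emph{definable} means of complexity bounded in terms of the complexities of the definable objects in the hypotheses. The bound never depends on the group or on any prime, unless we say so.
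\smallskip

For $B\triangleleft G$ and $u\in G$, put
\[\C(u,B)=\{g\in G\mid(\forall y)\,([u^y,g]\in B)\}.\]
This is the centraliser of $\langle u^G\rangle B/B$, and it is definable if $B$ is. Likewise, the centraliser of $\langle u^G\rangle$ in a definable section is definable. A \emph{maximal centraliser} on a non-trivial section $A/B$ is a maximal member of the family $\{\C(u,B)\mid u\in A\smallsetminus B\}$.

\begin{lem}\label{max}
Let $G$ be any group and let $D$ be a maximal centraliser on $A/B$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $Y\triangleleft G$ and $YB/B$ is nilpotent, then $Y\leq D$.
\item If $G$ is finite, then $D=\C_G(M)$ for some minimal normal subgroup $M$ of $G/B$ contained in $A/B$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $B=1$. Let $D=\C(u,1)$ and $I=\langle u^G\rangle$. By maximality, $\C(v,1)=D$ for every non-trivial $v\in I$. For (a), take $v$ in the last non-trivial term of the series $I,[I,Y],[I,Y,Y],\dots$. For (b), take $v$ in a minimal normal subgroup contained in $I$.
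\end{proof}

A \emph{$(k,c)$-chain} is a sequence $1=D_0\leq D_1\leq\dots\leq D_k$ in which each $D_i$ with $i\geq1$ is a maximal centraliser on a section above $D_{i-1}$ of complexity at most $c$. Such a chain is specified by $k$ sections and $k$ elements, and the conditions on them are first-order. Hence there is a parameter-free formula $\chi_{k,c}(x)$ saying that $x$ lies in the last term of every $(k,c)$-chain. It defines a characteristic subgroup of every group. Lemma \ref{max}(a) and induction give the next result.

\begin{lem}\label{lower}
Let $1=Y_0\leq\dots\leq Y_k$ be normal subgroups of any group $G$, with nilpotent factors. Then $Y_k\leq\chi_{k,c}(G)$ for all $c$. In particular, $\F_k(G)\leq\chi_{k,c}(G)$ if $G$ is finite.\qed
\end{lem}

From now on $G$ is finite. We call $C\triangleleft G$ a \emph{kernel} if $C=\C_G(M)$, where $M$ is an abelian minimal normal subgroup of $G/B$ for some definable $B\triangleleft G$. We regard $B$ as part of the data. Then $C=\C(u,B)$ for a suitable $u$, so $C$ is definable. The centre
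\[U=\Z(C/B)\]
is a definable abelian section containing $M$, and $G/C$ acts faithfully on both $U$ and $M$. We write these modules additively. By Lemma \ref{max}(b), a maximal centraliser on a definable abelian section is a kernel.

\section{Definable orbits and torsion}\label{s_orb}

The aim of this section is the following result. It is needed only for part (b) of Theorem \ref{thmA}.

\begin{prop}\label{torsion}
Let $C$ be a kernel and let $W$ be a definable abelian normal subgroup of $G/C$. Then $G$ has a normal subgroup $H\geq\C_G(W)$, with $H/\C_G(W)$ abelian, that has the following property. If $C'\geq H$ is a kernel and $V$ is a definable abelian normal subgroup of $G/C'$, then $V[p]$ is definable, with complexity bounded independently of the prime $p$.
\end{prop}

Fix $C$ and $W$, and let $M\leq U$ be as in \S\ref{s_pre}.

\begin{lem}\label{cliff}
The orders of $W$ and $M$ are coprime. There is a definable subgroup of $W$ whose set $\Lambda$ of $G$-conjugates has the following properties:
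\begin{enumerate}[label={\rm(\alph*)}]
\item $W/\lambda$ is cyclic for each $\lambda\in\Lambda$, and $\bigcap_{\lambda\in\Lambda}\lambda=1$;
\item $M=\bigoplus_{\lambda\in\Lambda}M_\lambda$, where $M_\lambda=\C_M(\lambda)\neq0$;
\item if $w\in W\smallsetminus\lambda$, then $w-1$ is invertible on $M_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion holds because $G/C$ is faithful and irreducible on $M$. By Clifford's theorem, $M$ is a direct sum of irreducible $W$-modules, and their kernels form a conjugacy class $\Lambda$. If such a module has kernel $\lambda$, then $W/\lambda$ is cyclic and its non-trivial elements fix no non-zero vector. So $\lambda=\C_W(u)$ for any non-zero vector $u$ of this module, and $\lambda$ is definable. The members of $\Lambda$ have equal orders, so none contains another. Hence $\C_M(\lambda)$ is the sum of the irreducible submodules with kernel $\lambda$, and all assertions follow.
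\end{proof}

We name the members of $\Lambda$ by conjugating elements, and so we may quantify over $\Lambda$. For $u\in U$, let $S(u)$ be the set of $\mu\in\Lambda$ for which some $w\in W$ satisfies one of the conditions
\begin{enumerate}[label={\rm(\roman*)}]
\item $0\neq[u,w]\in\C_U(\mu)$;
\item $u\notin[U,w]$ and $u\in[U,w]+\C_U(\mu)$.
\end{enumerate}
Here $[u,w]=u^w-u$ and $[U,w]=\{[v,w]\mid v\in U\}$. The relation $\mu\in S(u)$ is definable. We call the sets $S(u)$ \emph{coded}, and we call a subset of $\Lambda$ \emph{small} if all its subsets are coded.

Say that $S\subseteq\Lambda$ is \emph{separated} if for each $\mu\in S$ there is $w\in W$ such that $\mu$ is either the only member of $S$ not containing $w$, or the only member containing $w$. Singletons are separated, and so are subsets of separated sets.

\begin{lem}\label{code}
Every separated set is small.
\end{lem}

\begin{proof}
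It suffices to show that a separated set $S$ is coded. Let $u=\sum_{\mu\in S}u_\mu$ with $0\neq u_\mu\in M_\mu$. We prove that $S(u)=S$.

For $\nu\in\Lambda$, let $\varepsilon_\nu$ be the projection of $U$ onto its Sylow subgroup containing $M$, followed by averaging over $\nu$. This endomorphism commutes with $W$ and projects $M$ onto $M_\nu$. It annihilates $[U,w]$ whenever $w\in\nu$.

Let $\mu\in S$. If $\mu$ is the only member of $S$ not containing $w$, then $[u,w]=[u_\mu,w]\neq0$ and (i) holds. If $\mu$ is the only member containing $w$, then $u-u_\mu\in[U,w]$ by Lemma \ref{cliff}(c), while $\varepsilon_\mu u\neq0$ shows that $u\notin[U,w]$. So (ii) holds.

Conversely, let $\mu\in S(u)$, with witness $w$. In case (i), $[u,w]$ is a non-zero element of $M_\mu$, so $\mu\in S$. In case (ii), some $\nu\in S$ contains $w$, since $u\notin[U,w]$. Write $u=a+b$ with $a\in[U,w]$ and $b\in\C_U(\mu)$. Then $u_\nu=\varepsilon_\nu u=\varepsilon_\nu b$ is centralised by $\mu$, so $\mu=\nu\in S$.
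\end{proof}

Smallness of a coded set $S$ is a first-order condition. Indeed $\varnothing=S(0)$, so $S$ is small exactly when adjoining a point of $S$ to a coded subset of $S$ always gives a coded set.

For a binary relation $E$ on $\Lambda$, write $\mu\rel{E^*}\nu$ if there is a directed $E$-path from $\mu$ to $\nu$, possibly of length $0$, whose vertices all lie in one small set. If $E$ is definable then so is $E^*$. For $\mu\rel{E^*}\nu$ says that there is a small set $S\ni\mu$ such that $\nu$ belongs to each coded subset of $S$ that contains $\mu$ and is closed under $E$ within $S$.

The next lemma supplies enough small sets in the orbit of a $p$-element.

\begin{lem}\label{windows}
Let $h\in G$ be a $p$-element and let $\lambda\in\Lambda$ satisfy $\lambda^h\neq\lambda$. Write $\lambda_i=\lambda^{h^i}$. There is an integer $m\geq2$ with $p\leq m^m$ such that
\begin{enumerate}[label={\rm(\alph*)}]
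\item if $p\nmid e$, then $\{\lambda_i,\lambda_{i+e},\dots,\lambda_{i+(m-1)e}\}$ is separated for every $i$;
\item for any integers $e_1,\dots,e_m$ there are integers $i_t$ with $e_t\leq i_t<e_t+m$ such that $\{\lambda_{i_1},\dots,\lambda_{i_m}\}$ is separated.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $Y$ minimal among the $h$-invariant subgroups of $W$ for which $Y\cap\lambda$ is not $h$-invariant. The group $Y/(Y\cap\lambda)$ is cyclic and non-trivial; let $\ell$ be a prime dividing its order. The subgroup $Y^\ell$ of $\ell$th powers is proper, so $Y^\ell\cap\lambda$ is $h$-invariant. Hence so is $Y_1=\{y\in Y\mid y^\ell\in\lambda\}$. Since $Y_1\cap\lambda=Y\cap\lambda$, minimality gives $Y_1=Y$.

Therefore $Y\cap\lambda$ is the kernel of a non-zero homomorphism $f_0\colon Y\to\FF_\ell$. The translate $f_i$ of $f_0$ by $h^i$ has kernel $Y\cap\lambda_i$. If $p\nmid i-j$, then $h^{i-j}$ generates $\langle h\rangle$, and so $f_i$ and $f_j$ have different kernels. Let $d$ be the dimension of the span of all the $f_i$. Then $p\leq\ell^d$. Put
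\[m=\min\{p,\max\{d,\ell\}\},\]
so that $m\geq2$ and $p\leq m^m$.

Suppose that $d\geq\ell$, so that $m\leq d$. If the $f_i$ with $i\in I$ are linearly independent, then for each $i\in I$ some $w\in Y$ is killed by all of them except $f_i$. Thus $\{\lambda_i\mid i\in I\}$ is separated. When $p\nmid e$, the translates of $f_i$ under $\langle h^e\rangle$ span the whole $d$-dimensional space, so the first $d$ of them form a basis. This proves (a). For (b), the interval $[e_t,e_t+m)$ provides $m$ independent vectors. We can therefore choose $i_1,\dots,i_m$ in turn with $f_{i_1},\dots,f_{i_m}$ independent.

Now suppose that $d<\ell$, so that $m=\min\{p,\ell\}$. Let $I$ be a set of at most $\ell$ integers, pairwise incongruent modulo $p$, and let $i\in I$. The kernels of the other $f_j$ with $j\in I$ meet $\ker f_i$ in at most $\ell-1$ subgroups of index $\ell$, and these cannot cover $\ker f_i$. So $\{\lambda_i\mid i\in I\}$ is separated. This proves (a). For (b), choose the $i_t$ in turn to be pairwise incongruent modulo $p$.
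\end{proof}

\begin{lem}\label{orbit}
There are sets $O(\lambda,h)\subseteq\lambda^{\langle h\rangle}$, for $\lambda\in\Lambda$ and $h\in G$, such that the relation $\nu\in O(\lambda,h)$ is definable and the following holds. For every prime $p$ and every $p$-element $h$, we have $\lambda^{h^j}\in O(\lambda,h)$ for $0\leq j<p$.
\end{lem}

\begin{proof}
For $g\in G$, let $E_g$ be the relation `$\nu=\mu^g$ or $\mu=\nu^g$', and put $P_g=E_g^*$. Given $\lambda$ and $h$, write $\mu\rel{J}\nu$ if there are $g\in\C_G(h)$ and $\nu_1,\nu_2\in\Lambda$ with
\[\mu\rel{P_h}\lambda^g\rel{P_g}\nu_1\rel{P_h}\nu_2\rel{P_h}\nu.\]
Let $O(\lambda,h)$ be the set of $\nu$ for which there are $\mu_1,\mu_2,\mu_3\in\Lambda$ with
\[\lambda\rel{P_h}\mu_1\rel{P_h}\mu_2\rel{J^*}\mu_3\rel{P_h}\nu.\]
All these relations are definable, with $\lambda$, $g$ and $h$ as variables.

The relation $P_g$ links only points in the same $\langle g\rangle$-orbit. If $g$ commutes with $h$ and $\lambda^g=\lambda^{h^e}$, then $\lambda^{g^i}=\lambda^{h^{ei}}$ for all $i$. So $J$ cannot lead out of $\lambda^{\langle h\rangle}$, and $O(\lambda,h)\subseteq\lambda^{\langle h\rangle}$.

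Let $h$ be a $p$-element and let $0\leq j<p$. Since $\lambda\in O(\lambda,h)$, we may assume that $\lambda^h\neq\lambda$ and use the notation of Lemma \ref{windows}. By part (a) of that lemma and Lemma \ref{code},
\[\lambda_i\rel{P_h}\lambda_{i'}\quad\text{if }|i-i'|<m,\qquad\qquad
\lambda_e\rel{P_{h^e}}\lambda_{me}\quad\text{if }0\leq e<p.\]
Put $e_t=\lfloor j/m^{m-t}\rfloor$ for $1\leq t\leq m$. Then $0\leq e_t<p$, and
\[e_1<m,\qquad e_m=j,\qquad 0\leq e_{t+1}-me_t<m.\]
Choose $i_1,\dots,i_m$ as in Lemma \ref{windows}(b). For $t<m$ and $g=h^{e_t}$ we have
\[\lambda_{i_t}\rel{P_h}\lambda_{e_t}=\lambda^g\rel{P_g}\lambda_{me_t}\rel{P_h}\lambda_{e_{t+1}}\rel{P_h}\lambda_{i_{t+1}},\]
so $\lambda_{i_t}\rel{J}\lambda_{i_{t+1}}$. The set $\{\lambda_{i_1},\dots,\lambda_{i_m}\}$ is small. Therefore
\[\lambda\rel{P_h}\lambda_{e_1}\rel{P_h}\lambda_{i_1}\rel{J^*}\lambda_{i_m}\rel{P_h}\lambda_j.\qedhere\]
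\end{proof}

\begin{proof}[Proof of Proposition \ref{torsion}]
Let $H$ be the set of elements of $G$ that fix every point of $\Lambda$. It is a normal subgroup containing $\C_G(W)$. It acts on each cyclic group $W/\lambda$, and $W$ embeds in the product of these groups. So $H/\C_G(W)$ is abelian.

For $h\in G$ define
\[T(h)=\{g\in\C_G(h)\mid\lambda^g\in O(\lambda,h)\text{ for all }\lambda\in\Lambda\}.\]
This set is definable. If $h$ is a $p$-element, it contains $h^j$ for $0\leq j<p$. An element $g\in T(h)$ acts on each $\langle h\rangle$-orbit as a power of $h$, so $h^e\in H$ implies $g^e\in H$.

Now let $C'$, $V$ and $p$ be given, and write $V=A/C'$. Lemma \ref{cliff}, applied to $C'$ and $V$, gives a definable subgroup $A_0$ with $C'\leq A_0\leq A$, such that $A/A_0$ is cyclic and the conjugates of $A_0$ intersect in $C'$. If $p\nmid|A/A_0|$ then $V[p]=1$. Otherwise choose a $p$-element $h\in A\smallsetminus A_0$ whose order $e$ modulo $H$ is as small as possible. As $H\leq A_0$, we have $e>1$.

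Suppose that $g\in A$ and $g^e\in H$. The $p$-part of $g^p$ is congruent to $g^p$ modulo $H$, and its order modulo $H$ is less than $e$. Hence $g^p\in A_0$. This applies to all $g\in T(h)\cap A$, and in particular to $h$. So $hA_0$ generates the unique subgroup of order $p$ in $A/A_0$, and
\[(T(h)\cap A)A_0=\{a\in A\mid a^p\in A_0\}.\]
The left-hand side is definable. The intersection of the conjugates of the right-hand side is the preimage of $V[p]$.
\end{proof}

\section{Chains of centralisers and Theorem \ref{thmA}}\label{s_chain}

Fix a normal subgroup $N$ of $G$. We seek a chain of maximal centralisers, on definable sections, whose last term does not contain $N$. The insoluble case is easy.

\begin{lem}\label{insol}
Suppose that $C\triangleleft G$ is definable and $NC/C$ is insoluble. Then there is a maximal centraliser $D$ on a definable section above $C$ such that $ND/D$ is insoluble.
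\end{lem}

\begin{proof}
We may assume that $C=1$. Let $X$ be minimal among the insoluble normal subgroups of $G$ contained in $N$. Then $X$ is perfect and is the normal closure of one element. So $B=\C_G(X)$ is definable and proper. If $Y\triangleleft G$ and $[Y,X]\leq B$, then $Y\leq B$ by the three subgroups lemma. Thus $X$ centralises no minimal normal subgroup of $G/B$. If $D$ is a maximal centraliser on $G/B$, then $XD/D$ is perfect and non-trivial by Lemma \ref{max}(b).
\end{proof}

For the next three lemmas, $N$ is soluble. Put $N_0=N$, and let $N_{i+1}$ be the last term of the lower central series of $N_i$. For $C\triangleleft G$, let $\eta(C)$ be the Fitting length of $NC/C$. It is the least $n$ with $N_n\leq C$.

Let $C$ be definable with $\eta(C)=n\geq2$, and put $L=N_{n-2}$. Call a chief factor above $C$ \emph{active for $C$} if $L$ does not centralise it. Active factors exist, because $LC/C$ is not nilpotent. Since $N_{n-1}C/C$ is nilpotent, the centraliser $D$ of an active factor satisfies $\eta(D)=n-1$.

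A \emph{step from $C$} is a maximal centraliser $C'$ on a definable abelian section above $C$; thus $C'$ is a kernel. The step is \emph{short} if $\eta(C')=n-1$ and \emph{long} if $\eta(C')=n-2$. By Lemma \ref{max}(b), we obtain a short step from any non-trivial definable abelian section $A/B$ above $C$ such that all minimal normal subgroups of $G/B$ within it are active.

We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] Given an active chief factor of $p$-power order, there is a subgroup $X=\langle y^G\rangle\leq L$ that does not centralise it and has no non-trivial $p$-quotient.
\end{itemize}
Indeed, take $X$ minimal among the normal subgroups of $G$ in $L$ that do not centralise the factor. It is the normal closure of any of its elements that acts non-trivially. The subgroup $\mathrm O^p(X)$ also acts non-trivially, and so it equals $X$.

\begin{lem}\label{psection}
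Let $P$ be a definable abelian section above $C$. If $P$ is a $p$-group and contains an active chief factor, then there is a short step from $C$.
\end{lem}

\begin{proof}
Choose $X$ by $(*)$. Put $P_1=\C_P(X)$ and $P_2/P_1=\C_{P/P_1}(X)$. Then $P_1$ is definable and proper. The group induced by $X$ on $P_2$ is a $p$-group, so it is trivial and $P_2=P_1$. Hence all minimal normal subgroups within $P/P_1$ are active.
\end{proof}

\begin{lem}\label{choice}
Let $K$ be minimal among the normal subgroups of $G/C$ that contain an active chief factor.
\begin{enumerate}[label={\rm(\alph*)}]
\item $K$ is a $p$-subgroup of $N_{n-1}C/C$ for some prime $p$. It has a unique maximal $G$-invariant subgroup $K_0$, and $K/K_0$ is active. Moreover, $K$ is the normal closure of one element.
\item $D=\C_G(K/K_0)$ is a kernel, and the associated section $U$ lies above $C$.
\item If $K$ is non-abelian, there is a short step from $C$.
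\item If $K$ is abelian, then $K[p]=K$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $C=1$.

(a) Let $K_0$ be the product of the proper $G$-invariant subgroups of $K$. None of them contains an active chief factor, so neither does $K_0$. Hence $K_0<K$, the factor $K/K_0$ is active, and $K$ is the normal closure of any element outside $K_0$. As $[K,L]\not\leq K_0$, we have $K=[K,L]$. So $K$ lies in the nilpotent group $N_{n-1}$, and it must equal one of its Sylow subgroups.

(b) Choose $X$ by $(*)$ for $K/K_0$. It centralises every chief factor in $K_0$, so it induces a $p$-group on $K_0$ and therefore centralises $K_0$. The definable subgroup $B=\C_G(X)$ thus satisfies $B\cap K=K_0$. Hence $KB/B$ is an abelian minimal normal subgroup of $G/B$ with centraliser $D$.

(c) With $X$ as in (b) we have $K=[K,X]\leq X$, so $K_0\leq\Z(K)$. As $K$ is non-abelian, $K_0=\Z(K)$. The section $P=\Z(D/\C_G(K))$ is definable and abelian, and it contains a copy of $K/K_0$. Its Hall $p'$-subgroup $Y$ acts faithfully on $K$ and trivially on $K/K_0$. By coprime action, $K=\C_K(Y)K_0$. Since $\C_K(Y)$ is $G$-invariant, it equals $K$. So $Y=1$, and Lemma \ref{psection} applies to $P$.

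(d) The group $K/K[p]$ is $G$-isomorphic to the subgroup $K^p\leq K_0$, so it contains no active chief factor. Hence $K[p]$ contains one, and $K[p]=K$.
\end{proof}

\begin{lem}\label{double}
Suppose that $n\geq3$, and let $D$ be as in Lemma \ref{choice}. Then there is a short step from $C$ or a short step from $D$. In the second case, this step is a long step from $C$.
\end{lem}

\begin{proof}
We have $\eta(D)=n-1\geq2$. Apply Lemma \ref{choice} with $D$ in place of $C$, obtaining $K'$ and $K_0'$. Then $K'$ is a $q$-subgroup of $LD/D$ for some prime $q$. Let $U$ be the section associated with the kernel $D$, and put
\[U_1=\C_U(K'),\qquad U_2/U_1=\C_{U/U_1}(K').\]
These subgroups are definable. Also $U_1\neq U$, because $G/D$ acts faithfully on $U$. If $U_2=U_1$, then all minimal normal subgroups within $U/U_1$ are active for $C$, and we have a short step from $C$.

Suppose that $U_2\neq U_1$, and consider
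\[P=\big(\C_G(U_1)\cap\C_G(U_2/U_1)\big)\big/\C_G(U_2),\]
a definable section above $D$. Commutation gives embeddings
\[U_2/U_1\hookrightarrow\Hom(K',U_1),\qquad P\hookrightarrow\Hom(U_2/U_1,U_1).\]
The first shows that $U_2/U_1$ is a $q$-group. The second then shows that $P$ is an abelian $q$-group. The image of $K'$ in $P$ is non-trivial, so $P$ contains the chief factor $K'/K_0'$, which is active for $D$. Lemma \ref{psection} gives a short step from $D$. The last assertion holds because $C\leq D$ and $\eta(D)=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We take $\chi_k=\chi_{k,c}$ with $c$ large in terms of $k$. The lower bounds hold by Lemma \ref{lower}. Let $x\notin\F_2(G)$ if $k=1$, and $x\notin\F_{k+2}(G)$ if $k\geq2$. Put $N=\langle x^G\rangle$. It suffices to find a $(k,c)$-chain with $N\not\leq D_k$, where $c$ depends only on $k$.

If $N$ is insoluble, apply Lemma \ref{insol} $k$ times. So let $N$ be soluble. If $k=1$ then $\eta(1)\geq3$, and Lemma \ref{double} gives a step $D_1$ with $\eta(D_1)\geq1$. This proves (a).

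Now let $k\geq2$, so that $\eta(1)\geq k+3$. Starting from $D_0=1$, we construct steps $D_1,\dots,D_k$ in turn. Given $C=D_{i-1}$, choose $K$ as in Lemma \ref{choice} and proceed as follows.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $K$ is non-abelian, take the short step given by Lemma \ref{choice}(c).
\item If $K$ is abelian and none of the steps $D_j$ with $2\leq j<i$ was long, take the short or long step given by Lemma \ref{double}.
\item If $K$ is abelian and some step $D_j$ with $2\leq j<i$ was long, take the short step constructed in the next two paragraphs.
\end{enumerate}

In case (3), let $\widetilde K$ and $\widetilde D$ be the subgroups from Lemma \ref{choice} that were used in passing from $D_{j-1}$ to $D_j$. That step arose under (2), so $\widetilde K$ is abelian. Since $j\geq2$, the subgroup $D_{j-1}$ is a kernel. Apply Proposition \ref{torsion} to this kernel and to
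\[W=\Z\big(\C_{G/D_{j-1}}(\widetilde K)\big),\]
obtaining a subgroup $H$. As $\widetilde K\leq W$, we have $\C_G(W)\leq\widetilde D$, so $H\widetilde D/\widetilde D$ is abelian. But $D_j$ is a maximal centraliser on a section above $\widetilde D$. Hence $H\leq D_j\leq C$ by Lemma \ref{max}(a).

Now $C$ is a kernel containing $H$, and $V=\Z(\C_{G/C}(K))$ is a definable abelian normal subgroup of $G/C$. Let $p$ be the prime dividing $|K|$. Then $V[p]$ is definable by Proposition \ref{torsion}, and it contains $K$ by Lemma \ref{choice}(d). Lemma \ref{psection} provides the required short step.

At most two steps are long: possibly the first, and at most one other. If $s$ long steps precede the $i$th step, where $i\leq k$, then
\[\eta(D_{i-1})\geq k+3-(i-1)-s\geq4-s.\]
This is always at least $2$, and it is at least $3$ in case (2), where $s\leq1$. So the hypotheses of the lemmas hold throughout, and $\eta(D_k)\geq1$. Thus $N\not\leq D_k$.

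Each step uses a section whose complexity is bounded in terms of the complexities of the earlier ones. There are $k$ steps, so all the sections have complexity bounded in terms of $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
By Lemma \ref{lower}, the sentence $\nu=(\forall x)\chi_1(x)$ holds in all nilpotent groups, and so in all pseudonilpotent groups. If $\theta$ holds in all finite metanilpotent groups, then $\nu\to\theta$ holds in all finite groups by Theorem \ref{thmA}(a), and so in all pseudofinite groups.
\end{proof}

\section{Sets of primes and formations: Theorems \ref{thmB}, \ref{thmC} and \ref{thmD}}\label{s_neg}

Write $C_n$ for a cyclic group of order $n$, and $\QQ^{(\cont)}$ for a rational vector space of dimension continuum. We need a special case of \cite[Lemma 3.4]{CW}: for a prime $q$, every non-principal ultraproduct $A$ of the groups $C_{q^n}$ satisfies $A\cong A\times\QQ^{(\cont)}$.

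Let $H$ be a finite group and $\pi$ a finite set of primes. For each $q\in\pi$, let $\Omega_q$ be a finite $H$-set. Put
\[G(n,r)=\Big(\prod_{q\in\pi}(C_{q^nr})^{\Omega_q}\Big)\rtimes H,\]
where $H$ permutes the coordinates. The next lemma is proved in \cite{CW} for wreath products with a group of prime order, and the argument is the same in general.

\begin{lem}\label{hide}
Let $\varpi$ be an infinite set of primes. A sentence that holds in $G(n,1)$ for all $n$ holds in $G(n,p)$ for some $n$ and some prime $p\in\varpi\smallsetminus\pi$ not dividing $|H|$.
\end{lem}

\begin{proof}
Choose distinct primes $p_n\in\varpi\smallsetminus\pi$ not dividing $|H|$, and fix a non-principal ultrafilter. The ultraproduct of the groups $C_{p_n}$ is torsion-free and divisible of cardinality $\cont$, so it is isomorphic to $\QQ^{(\cont)}$. For each $q\in\pi$, the groups $C_{q^n}$ and $C_{q^np_n}$ therefore have isomorphic ultraproducts, say $A_q$. The ultraproducts of the groups $G(n,1)$ and of the groups $G(n,p_n)$ are then both isomorphic to $\big(\prod_{q\in\pi}A_q^{\Omega_q}\big)\rtimes H$. The result follows from \L o\'s's theorem.
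\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\pi$ be the set of primes dividing $|\F(H)|$. Let $\Omega_q$ be the set of cosets in $H$ of the Hall $q'$-subgroup of $\F(H)$. The preimage of $\F(H)$ in $G(n,1)$ is the direct product of the $q$-groups $(C_{q^n})^{\Omega_q}\rtimes\mathrm O_q(H)$. So $G(n,1)$ has Fitting length at most $k$.

By Lemma \ref{hide}, the given sentence holds in some $G=G(n,p)$ with $p\nmid|H|$. The group $H$ acts faithfully on the union of the sets $\Omega_q$, and hence on the Sylow $p$-subgroup of the base group. Since $\F(G)\cap H$ centralises this Sylow subgroup, it is trivial. Thus $\F(G)$ is the base group and $G/\F(G)\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $\varpi$ is finite. In a $\varpi$-group, the subgroup $V[p]$ of a definable abelian section $V$ is definable, with complexity now depending also on $\varpi$. So in the proof of Theorem \ref{thmA} we can take a short step whenever $K$ is abelian, by applying Lemma \ref{psection} to $V[p]$ with $V=\Z(\C_{G/C}(K))$. All steps are then short, and $\eta(1)\geq k+1$ suffices. Together with Lemmas \ref{lower} and \ref{insol}, this gives a number $c=c(k,\varpi)$ such that $\chi_{k,c}(G)=\F_k(G)$ for all finite $\varpi$-groups $G$. So (i) implies (ii), and clearly (ii) implies (iii).

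Suppose that $\varpi$ is infinite. Choose a soluble $\varpi$-group $H$ of Fitting length $k$, for instance an iterated wreath product of cyclic groups of distinct prime orders. In the proof of Theorem \ref{thmB}, the groups $G(n,1)$ are then $\varpi$-groups, and we may take $p\in\varpi$. So a sentence true in all finite $\varpi$-groups of Fitting length at most $k$ is true in a $\varpi$-group of Fitting length $k+1$. Thus (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\mathfrak F$ be the formation. By the Gasch\"utz--Lubeseder--Schmid theorem and the existence of canonical local definitions \cite[IV.4.6 and IV.3.7]{DH}, there are possibly empty formations $f(p)\subseteq\mathfrak F$, one for each prime $p$, with two properties. First, an extension of a $p$-group by a group in $f(p)$ lies in $f(p)$. Second, $G\in\mathfrak F$ if and only if $G/\C_G(M)\in f(p)$ for every chief factor $M$ and every prime $p$ dividing $|M|$.

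Since $\mathfrak F$ contains a non-trivial group, some $f(q)$ is non-empty and so contains the trivial group. Suppose inductively that some $f(q)$ contains a soluble group $H$ of Fitting length $k\geq0$. The regular wreath products $C_{q^n}\wr H$ all lie in $f(q)$, and so in $\mathfrak F$. By Lemma \ref{hide}, we have $C_{q^np}\wr H\in\mathfrak F$ for some $n$ and some prime $p\nmid q|H|$. Hence its quotient $C_p\wr H$ lies in $\mathfrak F$.

The base group of $C_p\wr H$ is a faithful and completely reducible $H$-module. So $H$ is a subdirect product of groups in $f(p)$, and $H\in f(p)$. Therefore $f(p)$ contains $C_p\wr H$, which has Fitting length $k+1$.
\end{proof}

\end{document}
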